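\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OL}{\mathcal{OL}_\infty}
\newcommand{\Ball}{{\rm Ball}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Exact values of the $\OL$ constant]{Matrix norm tests and exact values of the $\OL$ constant of nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\OL$ constant of every simple nuclear $C^*$-algebra. Exactly three values occur: $1$, $1.2607\ldots$, and the golden ratio. The golden ratio is also the best upper bound valid for all nuclear $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

We determine how well a nuclear $C^*$-algebra can be paved, as an operator space, by finite dimensional $C^*$-algebras. Following \cite{ER,JOR}, let $\OL(A)$ be the infimum of the numbers $\lambda$ such that every finite dimensional subspace of $A$ lies in a subspace whose completely bounded Banach--Mazur distance to some finite dimensional $C^*$-algebra is less than $\lambda$. This constant is finite exactly when $A$ is nuclear. Junge, Ozawa and Ruan \cite{JOR} proved that it is then at most $6$, and the bound was lowered to $3$ in \cite{JNRX}. In the other direction, it is shown in \cite{JOR} that a unital $A$ is quasidiagonal if $\OL(A)=1$, and stably finite if $\OL(A)<((1+\sqrt5)/2)^{1/2}$. Eckhardt \cite{E1,E2} studied algebras whose constant is near $1$, and found quasidiagonal ones with $\OL(A)>1$. These papers leave open the best upper bound, and the value of the constant for examples as basic as the Cuntz algebras. As far as we know, no finite value other than $1$ has been computed for any $C^*$-algebra.

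Our first result gives the value for all simple algebras. Throughout the paper
$$\phi=\frac{1+\sqrt5}{2}=1.6180\ldots,$$
and $\kappa=1.2607\ldots$ is the real root of $t^3+7t^2+11t-27$.

\begin{theorem}\label{simple}
If $A$ is a simple nuclear $C^*$-algebra, then
$$\OL(A)=\begin{cases}
1&\text{if $A$ is quasidiagonal,}\\
\kappa&\text{if $A$ is nonunital and not quasidiagonal,}\\
\phi&\text{if $A$ is unital and not quasidiagonal.}
\end{cases}$$
\end{theorem}

Thus the Cuntz algebras satisfy $\OL(\mathcal O_n)=\phi$ and $\OL(\mathcal O_n\otimes\mathbb K)=\kappa$, where $\mathbb K$ denotes the compact operators. The first case of the theorem is due to Blackadar and Kirchberg \cite{BK1,BK2}. The other two come from results which do not need simplicity.

\begin{theorem}\label{unital}
Every nuclear $C^*$-algebra $A$ satisfies $\OL(A)\le\phi$. Equality holds if $A$ is unital and has no nonzero quasidiagonal quotient, for example if $A$ is unital and has no tracial state.
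\end{theorem}

\begin{theorem}\label{nonunital}
Every nuclear $C^*$-algebra $A$ which is not quasidiagonal satisfies $\OL(A)\ge\kappa$. Equality holds if in addition $A$ has no nonzero unital quotient, for example if $A$ is stable.
\end{theorem}

The lower bounds rest on the idea of Blecher and Neal \cite{BN} that unitaries, and other algebraic features of a $C^*$-algebra, can be recognized from the norms of small block matrices with a free entry. Such a test passes through a complete isomorphism with a controlled loss. Section 2 contains two tests of this kind, and Section 3 collects the consequences of nuclearity that we need. In Sections 4 and 5 we prove Theorems \ref{unital} and \ref{nonunital}. In each case an explicit construction shows that the test gives the exact constant.

Our conventions are as follows; see \cite{BO,Pau} for background. The $C^*$-algebra $A$ is nonzero, and need not be separable. It is {\em quasidiagonal} if for every finite $F\subset A$ and $\epsilon>0$ there is a completely positive contraction from $A$ into a matrix algebra which is multiplicative and norm preserving on $F$ up to $\epsilon$. A unital quasidiagonal algebra has a tracial state. Linear maps are applied to matrices entrywise, and a single operator multiplies a matrix as the corresponding diagonal matrix. We write $\re x=(x+x^*)/2$. Every element of a finite dimensional $C^*$-algebra can be written as $Uh$ with $U$ unitary and $h\ge0$, and we call this a polar decomposition.

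Some of our tools have close precedents. Row and column norms are used in \cite[Section 3]{JOR}, and by Ricard and Roydor \cite{RR}, to show that a complete isomorphism of small distortion takes unitaries to invertible elements. The range in \cite{RR} is distortion less than $\sqrt2$. Lemma \ref{test1} reaches $\phi$ by means of a triangular matrix, of a kind used to characterize unitaries in \cite{BN2}. Upper bounds for $\OL$ are obtained through the second dual in \cite{JOR}. Averaging over an approximate diagonal is a standard device in perturbation theory; see e.g.\ \cite{CSSWW}.

\section{Tests for unitaries and partial isometries}

\begin{definition}
Let $E$ be a finite dimensional subspace of $A$, and let $\lambda\ge1$. A {\em $\lambda$-chart} for $E$ consists of a finite dimensional $C^*$-algebra $B$ and linear maps $\alpha:A\to B$ and $\beta:B\to A$ such that
$$\|\alpha\|_{cb}\le1,\qquad\|\beta\|_{cb}\le\lambda,\qquad\alpha\beta={\rm id}_B,\qquad\beta\alpha(x)=x\quad(x\in E).$$
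\end{definition}

Finite dimensional $C^*$-algebras are injective operator spaces, so every $E$ has a $\lambda$-chart if $\lambda>\OL(A)$. Given a chart, we view $B$ as a unital subalgebra of some $M_k$. By the representation theorem for complete contractions \cite[Chapter 8]{Pau},
\begin{equation}\label{dil}
\alpha(x)=V^*\pi(x)W,\qquad x\in A,
\end{equation}
where $\pi$ is a nondegenerate $*$-representation of $A$ on a Hilbert space $H$, and $V,W:\mathbb C^k\to H$ are contractions. In this section a $\lambda$-chart for $E$ is fixed.

\begin{lemma}\label{test1}
Suppose that $A$ is unital and $\lambda<\phi$. If $u$ is a unitary in $M_n(A)$ with entries in $E$, then $\alpha(u)$ is invertible, and
$$\|\alpha(u)^{-1}\|\le(1+\lambda^{-1}-\lambda)^{-1/2}.$$
\end{lemma}

\begin{proof}
For a scalar $t\ge0$ and an operator $c$ we have the familiar formula
$$\left\|\begin{bmatrix}t1&c\\0&t1\end{bmatrix}\right\|=\frac{\|c\|+\sqrt{\|c\|^2+4t^2}}{2}.$$
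This equals $1$ if $t\le1$ and $c=1-t^2$. Let $\alpha(u)=Uh$ be a polar decomposition, and put $y=U(1-h^2)$. By functional calculus, and then by applying $\beta$,
$$\left\|\begin{bmatrix}\alpha(u)&y\\0&\alpha(u)\end{bmatrix}\right\|=1,\qquad
\left\|\begin{bmatrix}u&\beta(y)\\0&u\end{bmatrix}\right\|\le\lambda.$$
Multiply the second matrix by $u^*$ and use the formula with $t=1$. This gives $\|\beta(y)\|\le\lambda-\lambda^{-1}$. Since $\|1-h^2\|=\|y\|\le\|\beta(y)\|$, we get $h^2\ge1+\lambda^{-1}-\lambda$. The last number is positive because $\lambda<\phi$.
\end{proof}

The second test does not need a unit. Fix $0<d<1$, let $s=\sqrt{1-d^2}$, and define functions on $[0,1]$ by
\begin{equation}\label{fns}
y(t)=1-\frac{s^2t^2}{1-dt},\qquad m(t)=\frac{t^2}{\lambda-dt},\qquad
\Delta_\lambda(t)=y(t)+\frac{s^2t}{\lambda-d}-\lambda.
\end{equation}
For a contraction $x$ in a $C^*$-algebra we put $m(x)=x|x|(\lambda-d|x|)^{-1}$. This operation commutes with $*$-homomorphisms.

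\begin{lemma}\label{test2}
Let $x\in M_n(E)$ be a contraction, and let $\alpha(x)=Uh$ be a polar decomposition. Then
$$y(h)+s^2\re\bigl(U^*\alpha(m(x))\bigr)\le\lambda1.$$
\end{lemma}

\begin{proof}
For $t\in[0,1]$ the symmetric matrix $\begin{bmatrix}y(t)&st\\st&dt\end{bmatrix}$ has eigenvalues $1$ and $(dt-t^2)/(1-dt)$. Both lie in $[-1,1]$. Hence, with $z=\beta(Uy(h))$,
$$\left\|\begin{bmatrix}Uy(h)&s\alpha(x)\\s\alpha(x)&d\alpha(x)\end{bmatrix}\right\|\le1,\qquad
\left\|\begin{bmatrix}z&sx\\sx&dx\end{bmatrix}\right\|\le\lambda.$$
Use \eqref{dil}, and write $\pi(x)=va$, where $a=|\pi(x)|$ and $v$ is the usual partial isometry. For a unit vector $\xi\in\mathbb C^{kn}$ put
$$\zeta=\tfrac12(W\xi+v^*VU\xi),\qquad\zeta'=sa(\lambda-da)^{-1}\zeta.$$
Apply $\pi$ to the second matrix, let the result act on $(W\xi,\zeta')$, and take the inner product with $(VU\xi,v\zeta')$. Since $\alpha(z)=Uy(h)$, the real part gives
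$$\langle y(h)\xi,\xi\rangle+2s\re\langle a\zeta',\zeta\rangle+d\langle a\zeta',\zeta'\rangle\le\lambda(1+\|\zeta'\|^2).$$
By the choice of $\zeta'$, this says that $\langle y(h)\xi,\xi\rangle+s^2\langle m(a)\zeta,\zeta\rangle\le\lambda$. Finally $m(a)\ge0$, so by polarization
$$\langle m(a)\zeta,\zeta\rangle\ge\re\langle m(a)W\xi,v^*VU\xi\rangle=\re\langle U^*\alpha(m(x))\xi,\xi\rangle.\qedhere$$
\end{proof}

{\bf Remark.} If $x$ is a partial isometry then $m(x)=x/(\lambda-d)$, and the lemma says that $\Delta_\lambda(t)\le0$ for each singular value $t$ of $\alpha(x)$. The next lemma shows that for $\lambda<\kappa$ this forbids a whole interval of singular values.

\begin{lemma}\label{gap}
Let $t_0=2/(\kappa+3)=0.469\ldots$ and $d=3t_0^2$. Then $\Delta_\lambda(t_0)>0$ whenever $1\le\lambda<\kappa$.
\end{lemma}

\begin{proof}
The number $\Delta_\lambda(t_0)$ is strictly decreasing in $\lambda$, so it suffices to show that $\Delta_\kappa(t_0)=0$. Write $t=t_0$. The equation for $\kappa=2/t-3$ becomes $3t^3+t^2+t=1$. Therefore
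$$1-dt=t(1+t),\qquad\kappa-d=\frac{(1-t)^2}{t},\qquad1+d=\frac{1-t^2}{t}.$$
Substituting these, and $s^2=(1-d)(1+d)$, we obtain
$$\Delta_\kappa(t)=\frac{(1-3t^2)(3t-1)}{1-t}-\frac{2-4t}{t}
=\frac{(2-3t)(3t^3+t^2+t-1)}{t(1-t)}=0.\qedhere$$
\end{proof}

\section{Consequences of nuclearity}

From now on $A$ is nuclear. The first two lemmas are for the upper bounds. We use the local reflexivity of $A$ \cite{EH}: a complete contraction from a finite dimensional operator space into $A^{**}$ is a point-weak* limit of complete contractions into $A$.

\begin{lemma}\label{bidual}
Suppose that for every finite $F\subset A$ and $\epsilon>0$ there are a finite dimensional $C^*$-algebra $B$, a weak* continuous complete contraction $\alpha:A^{**}\to B$, and a linear map $\beta:B\to A^{**}$, such that
$$\|\beta\|_{cb}\le\lambda+\epsilon,\qquad\alpha\beta={\rm id}_B,\qquad\|\beta\alpha(x)-x\|<\epsilon\quad(x\in F).$$
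Then $\OL(A)\le\lambda$.
\end{lemma}

\begin{proof}
Let $F=\{x_j\}$ be a basis of a finite dimensional subspace $E$, with biorthogonal functionals $f_j\in A^*$. Take a net of maps $\beta_\nu:B\to A$ converging point-weak* to $\beta$, with $\|\beta_\nu\|_{cb}\le\lambda+\epsilon$. Since $B$ is finite dimensional, $\|\alpha\beta_\nu-{\rm id}_B\|_{cb}<\epsilon$ eventually. The tuples $(\beta_\nu\alpha(x_j)-x_j)_j$ converge weak* to a tuple of supremum norm less than $\epsilon$. By the Hahn--Banach theorem, some convex combination $\beta'$ of a tail of the net therefore satisfies
$$\|\alpha\beta'-{\rm id}_B\|_{cb}<\epsilon,\qquad\max_j\|\beta'\alpha(x_j)-x_j\|<\epsilon.$$
For small $\epsilon$ it follows that $d_{cb}(\beta'(B),B)\le(\lambda+\epsilon)/(1-\epsilon)$. The map
$$S={\rm id}_A+\sum_jf_j(\cdot)\,(\beta'\alpha(x_j)-x_j)$$
takes $E$ into $\beta'(B)$, and $\|S-{\rm id}_A\|_{cb}\le\epsilon\sum_j\|f_j\|$. Thus $S^{-1}\beta'(B)$ contains $E$, and its distance to $B$ is at most $\lambda+o(1)$ as $\epsilon\to0$.
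\end{proof}

Let $N=\prod_\sigma B(H_\sigma)$ be the atomic summand of $A^{**}$, where $\sigma$ runs over the equivalence classes of irreducible representations. Multiplication by the unit of $N$ is faithful on $A$. An element of $N$ has {\em finite rank} if it has finitely many nonzero coordinates, each of finite rank.

\begin{lemma}\label{corner}
For every finite $F\subset A$ and $\epsilon>0$ there are a finite rank projection $e\in N$ and a complete contraction $\psi:eNe\to A$ with $\|\psi(exe)-x\|<\epsilon$ for $x\in F$. We may assume that $e_\sigma\in\{0,1\}$ whenever $H_\sigma$ is finite dimensional.
\end{lemma}

\begin{proof}
Choose complete contractions $\psi_1:A\to M_k$ and $\psi_2:M_k\to A$ such that $\|\psi_2\psi_1(x)-x\|<\epsilon$ on $F$. View $A$ inside $N$, and extend $\psi_1$ to a complete contraction on $N$. Since $CB(N,M_k)=M_k(N_*)^{**}$, Goldstine's theorem lets us assume that $\psi_1$ is normal. Then $\psi_1(exe)\to\psi_1(x)$ as the finite rank projections $e$ increase to the unit of $N$. The projections with the stated extra property are cofinal. Let $\psi$ be the restriction of $\psi_2\psi_1$ to $eNe$ for a large such $e$.
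\end{proof}

We now describe the setting for both lower bounds. Haagerup \cite{Ha} proved that a nuclear $C^*$-algebra has a virtual diagonal in the weak* closed convex hull of the tensors $c^*\otimes c$ with $\|c\|\le1$. Suppose first that $A$ is unital. By the usual convexity argument, given a finite $F\subset A$ there are $c_1,\dots,c_n\in A$ such that $\sum_jc_j^*c_j=1$, and such that
$$\sum_j(bc_j^*\otimes c_j-c_j^*\otimes c_jb),\qquad b\in F,$$
has arbitrarily small projective norm. (The equality is arranged by adding one small term.) If $A$ is not unital, apply this to the unitization, and multiply each $c_j$ on the right by a suitable element of an approximate identity of $A$. In both cases, for each $\epsilon>0$ we get a contractive column $C\in M_{n,1}(A)$ with
\begin{equation}\label{avg}
\|C^*Cb-b\|\le\epsilon,\qquad\bigl\|[\pi(b),\pi(C)^*S\pi(C)]\bigr\|\le\epsilon\|S\|
\end{equation}
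for all $b\in F$, all nondegenerate representations $\pi:A\to B(H)$, and all $S\in B(H)$. In the unital case $C^*C=1$. For $\theta\in[0,1]$ put
$$C_\theta=\begin{bmatrix}\sqrt{1-\theta}\,C\\ \sqrt\theta\,1\end{bmatrix},$$
where the last entry lies in the unitization if necessary.

Fix $\lambda>\OL(A)$. For each pair $i=(F,\epsilon)$ choose such a column $C$. Next choose a finite dimensional $E\subset A$ containing the entries of $CC^*$, and those of $C_\theta bC_\theta^*$ for all $\theta$ and all $b\in F$. If $A$ is unital we require this for $b=1$ too. Finally choose a $\lambda$-chart for $E$, written as in \eqref{dil}. All these objects depend on $i$, but we usually omit the index.

Let $\mathcal U$ be an ultrafilter containing the tails of the directed set of pairs $i$, and form the norm ultraproducts
$$\mathcal K=\prod\nolimits_{\mathcal U}K(H_i)\ \subset\ \mathcal M=\prod\nolimits_{\mathcal U}B(H_i).$$
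We use the same letter for a bounded family and for its class. In particular we have a $*$-homomorphism $\pi:A\to\mathcal M$. Put
$$\mathcal C=\mathcal K\cap\pi(A)',\qquad\mathcal N=\{T\in\mathcal C:T\pi(A)=0\}.$$
Then $\mathcal N$ is a closed ideal of the $C^*$-algebra $\mathcal C$. By \eqref{avg},
\begin{equation}\label{central}
\pi(C)^*S\pi(C)\in\mathcal C\qquad\text{for every }S\in\mathcal K.
\end{equation}

\begin{lemma}\label{qd}
Suppose that $R\in\mathcal C$ and $R^2-R\in\mathcal N$. Then $J=\{b\in A:\pi(b)R=0\}$ is a closed ideal, and $A/J$ is quasidiagonal.
\end{lemma}

\begin{proof}
The image of $R$ in $\mathcal C/\mathcal N$ is an idempotent, and so it has a range projection in that $C^*$-algebra. Thus there is a selfadjoint $p\in\mathcal C$ such that $p^2-p$, $pR-R$ and $Rp-p$ lie in $\mathcal N$. The map $b\mapsto\pi(b)p$ is then a $*$-homomorphism into $\mathcal K$ with kernel $J$.

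The quotient $A/J$ is nuclear. So on a given finite set, its embedding in $\mathcal K$ approximately factors through a matrix algebra by completely positive contractions. The map out of the matrix algebra lifts to a completely positive contraction into $\prod_iK(H_i)$. Take a suitable coordinate, and compress by a large finite rank projection. The resulting map on $A/J$ is approximately multiplicative and approximately norm preserving.
\end{proof}

\section{Unital algebras and the golden ratio}

\begin{proposition}\label{upper1}
Every nuclear $C^*$-algebra $A$ satisfies $\OL(A)\le\phi$.
\end{proposition}

\begin{proof}
Given $F$ and $\epsilon$, take $e$ and $\psi$ from Lemma \ref{corner}. Let $G\subset A$ be the range of $\psi$, which is finite dimensional. Let $q_\sigma$ be the projection onto the span of $e_\sigma H_\sigma$ and $\sigma(G)^*e_\sigma H_\sigma$. Choose a projection $p'_\sigma$ of rank ${\rm rank}\,q_\sigma-{\rm rank}\,e_\sigma$ whose range is orthogonal to $e_\sigma H_\sigma$ and to $\sigma(G)q_\sigma H_\sigma$. This is possible, since the required rank is $0$ when $H_\sigma$ is finite dimensional. We obtain finite rank projections $q$, $p'$ and $p=e+p'$ in $N$, with
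\begin{equation}\label{corners}
ew(1-q)=0,\qquad p'wq=0,\qquad w\in G.
\end{equation}
Since $p_\sigma$ and $q_\sigma$ have equal rank, $B=pNq$ is completely isometric to a finite dimensional $C^*$-algebra. Define
$$\alpha(x)=pxq\quad(x\in A^{**}),\qquad\beta(y)=y+(1-e)\psi(eye)\quad(y\in B).$$
By \eqref{corners} we have $\alpha\beta={\rm id}_B$, and $pwq=ew$ for $w\in G$. If $x\in F$ and $w=\psi(exe)$, it follows that
$$\beta\alpha(x)-x=(w-x)-p(w-x)q,$$
which has norm less than $2\epsilon$.

Represent $A^{**}$ faithfully on a Hilbert space. Let $y\in M_n(B)$ be a contraction, put $w=\psi(eye)$, and let $\zeta$ be a unit vector. Write $\zeta_1=q\zeta$ and $\zeta_2=\zeta-\zeta_1$. Since $y=pyq$, equation \eqref{corners} gives $\langle y\zeta,(1-e)w\zeta\rangle=\langle y\zeta_1,p'w\zeta_2\rangle$. Hence
$$\|\beta(y)\zeta\|^2\le1+\|\zeta_1\|^2+2\|\zeta_1\|\,\|\zeta_2\|\le1+\phi=\phi^2,$$
because $\phi$ is the largest eigenvalue of $\begin{bmatrix}1&1\\1&0\end{bmatrix}$. So $\|\beta\|_{cb}\le\phi$, and Lemma \ref{bidual} applies.
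\end{proof}

\begin{proof}[Proof of Theorem \ref{unital}]
By Proposition \ref{upper1}, it remains to show that if $A$ is unital and $\OL(A)<\lambda<\phi$, then $A$ has a nonzero quasidiagonal quotient. We use the setting of Section 3, and put $K=(1+\lambda^{-1}-\lambda)^{-1/2}$.

Fix an index $i$. By Lemma \ref{test1}, $\alpha(1)=V^*W$ is invertible, and
$$r=W\alpha(1)^{-1}V^*$$
is a nonzero finite rank idempotent of norm at most $K$. Put
$$T_\theta=\pi(C_\theta)^*r\,\pi(C_\theta)=(1-\theta)\,\pi(C)^*r\,\pi(C)+\theta r.$$
Then $T_\theta=XY$, where $X=\pi(C_\theta)^*W$ and $Y=\alpha(1)^{-1}V^*\pi(C_\theta)$. The matrix $g=C_\theta C_\theta^*$ is a projection. So for each scalar $z$ of modulus $1$, the matrix $1-g+zg$ is a unitary with entries in $E$. Moreover
$$1+(z-1)YX=\alpha(1)^{-1}\alpha(1-g+zg).$$
By Lemma \ref{test1} this has an inverse of norm at most $K$. Therefore $1+(z-1)T_\theta$ has the inverse
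$$1-(z-1)X\bigl(1+(z-1)YX\bigr)^{-1}Y,$$
whose norm is at most $1+2K^2$.

This bound does not depend on $i$, so $1+(z-1)T_\theta$ is invertible in $\mathcal M$. As $z\ne1$ runs over the unit circle, $(1-z)^{-1}$ runs over the vertical line through $\frac12$. Thus the spectrum of $T_\theta$ in $\mathcal M$ misses that line. Let $R_\theta$ be the Riesz idempotent for the part of the spectrum to its right. It depends norm continuously on $\theta$, and $R_1=r\ne0$. Since a nonzero idempotent has norm at least $1$, we get $R_0\ne0$.

By \eqref{central} we have $T_0\in\mathcal C$, and so $R_0\in\mathcal C$. Apply Lemma \ref{qd} to $R_0$. The resulting ideal is proper, because $\pi(1)=1$.
\end{proof}

{\bf Remark.} If direct sums of {\em rectangular} matrix spaces are allowed as the models $B$, then the best bound for all nuclear $C^*$-algebras becomes $\sqrt2$. Indeed we may then take $p'=0$ in Proposition \ref{upper1}, which removes the cross term and gives $\|\beta\|_{cb}\le\sqrt2$. Conversely, suppose that $1\in E$ and that $B$ has a summand which is not square. Then $\alpha(1)$ has a kernel or a cokernel in that summand. So there is a $y\in B$ of norm $1$ such that the column or the row with entries $\alpha(1),y$ has norm $1$. The corresponding matrix with entries $1,\beta(y)$ has norm at least $\sqrt2$, as in the row and column criterion of \cite[Theorem 1.1]{BN}. Hence below $\sqrt2$ only square models can occur, and for $\mathcal O_2$ these are ruled out by Theorem \ref{unital}.

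\section{Nonunital algebras}

If no quotient of $A$ is unital, each irreducible representation has large subspaces on which a given finite set almost vanishes. We will use them to replace the sharp cutoff of Proposition \ref{upper1} by a gradual one. The next lemma supplies the profile. Vectors in $\mathbb R^2$ are columns, and $e_{11}$ is the usual matrix unit in $M_2$.

\begin{lemma}\label{profile}
There is a continuous function $\tau=(\tau_1,\tau_2):[0,1]\to\mathbb R^2$ such that $\tau_1(0)=0$ and, for all $t$,
\begin{gather}
\sqrt t\,\tau_1(t)+\sqrt{1-t}\,\tau_2(t)=1,\label{norm}\\
e_{11}+(1-t)\tau(t)\tau(t)^*\le\kappa1,\qquad-e_{11}+(1+t)\tau(t)\tau(t)^*\le\kappa1.\label{ineq}
\end{gather}
\end{lemma}

\begin{proof}
The conditions \eqref{ineq} are equivalent to
\begin{equation}\label{ell}
(1-t)\Bigl(\frac{\tau_1^2}{\kappa-1}+\frac{\tau_2^2}{\kappa}\Bigr)\le1,\qquad
(1+t)\Bigl(\frac{\tau_1^2}{\kappa+1}+\frac{\tau_2^2}{\kappa}\Bigr)\le1.
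\end{equation}
For $t\ge1/\kappa$ take $\tau(t)=(t^{-1/2},0)$. For $t\le1/\kappa$, the vector
$$\eta(t)=\frac{1}{\sqrt{1-t^2}}\Bigl(\sqrt{(\kappa^2-1)t},\ \sqrt{\kappa(1-\kappa t)}\Bigr)$$
gives equality in both parts of \eqref{ell}, and $\eta(1/\kappa)=(\sqrt\kappa,0)$. We claim that $\sqrt t\,\eta_1+\sqrt{1-t}\,\eta_2\ge1$. Dividing $\eta$ by this quantity then gives $\tau$.

The claim follows from
$$\kappa(1-t)(1-\kappa t)\ge\bigl(\sqrt{1-t^2}-t\sqrt{\kappa^2-1}\,\bigr)^2,$$
which is equivalent to
$$2t\sqrt{(1-t^2)(\kappa^2-1)}\ge\ell(t),\qquad\text{where }\ell(t)=\kappa(\kappa+1)t-2t^2-(\kappa-1).$$
Put $t_1=(\kappa-1)/(\kappa+3)$. If $t\le t_1$ then $\ell(t)\le0$, since $\kappa^2<3$. For the other values of $t$, expansion gives
$$4t^2(1-t^2)(\kappa^2-1)-\ell(t)^2=(1-\kappa t)\,c(t),$$
where
$$c(t)=4\kappa t^3-4\kappa t^2+\kappa(\kappa-1)(\kappa+3)t-(\kappa-1)^2.$$
Multiplying the equation for $\kappa$ by $\kappa+1$ shows that $(\kappa-1)(\kappa+3)^3=16\kappa$. Using this to compare coefficients, we find that $c(t)=4\kappa(t-t_0)^2(t-t_1)$, with $t_0=2/(\kappa+3)$ as before. So $c(t)\ge0$ for $t\ge t_1$, which proves the claim.
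\end{proof}

\begin{proposition}\label{upper2}
If $A$ is nuclear and has no nonzero unital quotient, then $\OL(A)\le\kappa$.
\end{proposition}

\begin{proof}
By \eqref{ineq} we may define continuous functions $S_\pm:[0,1]\to M_2$ by
$$S_\pm(t)=\Bigl(\tfrac12\bigl(\kappa1-\tau\tau^*\pm(e_{11}-t\,\tau\tau^*)\bigr)\Bigr)^{1/2},\qquad\tau=\tau(t).$$
They satisfy
\begin{equation}\label{S}
\tau\tau^*+S_+^2+S_-^2=\kappa1,\qquad S_+^2-S_-^2=e_{11}-t\,\tau\tau^*.
\end{equation}

Given $F$ and $\epsilon$, take $e$ and $\psi$ from Lemma \ref{corner}. Let $(w_j)$ be a basis of the range $G$ of $\psi$, and let $\delta>0$. The finite rank projections above $e$ form an approximate identity for a closed ideal of $A^{**}$, and their convex hull contains a quasicentral one \cite[Section 1.2]{BO}. So there is a finite rank $h\in N$ with $0\le h\le1$, $he=e$, and $\|[h,w_j]\|<\delta$ for all $j$. Let $f$ be the support projection of $h$.

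Put $c=\sum_j(w_j^*w_j+w_jw_j^*)$. For each $\sigma$, the spectral projection of $\sigma(c)$ for $[0,\delta^2)$ has infinite rank. Otherwise $\sigma(A)$ would contain a projection of finite corank. If that projection were not $1$, then $\sigma(A)$ would contain a nonzero compact operator, and hence all of them. In either case $\sigma(A)$ would be unital. Consequently there is a partial isometry $u\in N$ with
$$u^*u=f,\qquad fu=0,\qquad\|w_ju\|\le\delta,\qquad\|u^*w_j\|\le\delta.$$
Put
$$V=h^{1/2}+u(1-h)^{1/2},\qquad T=\tau_1(h)+u\tau_2(h).$$
Then $V^*V=f$ and $Ve=e$. Also $V^*T=f$ by \eqref{norm}, and $\|T\|^2\le\kappa$ by \eqref{S}. Let $B=fNf$, and define
$$\alpha(x)=V^*xV,\qquad\beta(y)=w+T(y-V^*wV)T^*,\quad\text{where }w=\psi(eye).$$
Clearly $\alpha\beta={\rm id}_B$. If $x\in F$ and $y=\alpha(x)$, then $w=\psi(exe)$, and
$$\|\beta\alpha(x)-x\|=\|(w-x)-TV^*(w-x)VT^*\|<(1+\kappa)\epsilon.$$

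It remains to estimate $\|\beta\|_{cb}$. The column $Z=\begin{bmatrix}1-uu^*\\u^*\end{bmatrix}$ is an isometry, and $Z^*\tau(h)=T$. With $w=\psi(eye)$ as above, put
$$\beta_0(y)=Z^*\bigl(\tau(h)\,y\,\tau(h)^*+S_+(h)\,w\,S_+(h)-S_-(h)\,w\,S_-(h)\bigr)Z.$$
By the first identity in \eqref{S}, the row $[\tau(h)\ \ S_+(h)\ \ S_-(h)]$ has norm $\sqrt\kappa$. Hence $\|\beta_0\|_{cb}\le\kappa$.

The terms $TyT^*$ cancel in $\beta-\beta_0$. So $(\beta-\beta_0)(y)=L(w)$ for a linear map $L:G\to A^{**}$. For fixed $w\in G$, polynomial approximation and the second identity in \eqref{S} give, as $\delta\to0$,
$$S_+(h)wS_+(h)-S_-(h)wS_-(h)=\begin{bmatrix}w&0\\0&0\end{bmatrix}-\tau(h)h^{1/2}wh^{1/2}\tau(h)^*+o(1).$$
Also $(1-uu^*)w(1-uu^*)=w+o(1)$ and $V^*wV=h^{1/2}wh^{1/2}+o(1)$. Thus $L(w)\to0$. The space $G$ is finite dimensional and does not depend on $\delta$, so $\|L\|_{cb}\to0$. For small $\delta$ we get $\|\beta\|_{cb}\le\kappa+\epsilon$, and Lemma \ref{bidual} applies.
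\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunital}]
By Proposition \ref{upper2}, it remains to show that if $\OL(A)<\lambda<\kappa$, then $A$ is quasidiagonal. Take $d$ as in Lemma \ref{gap}, and let $y$, $m$ and $\Delta=\Delta_\lambda$ be as in \eqref{fns}. By that lemma there are $0<t_-<t_+<1/\kappa$ and $\delta>0$ such that $\Delta\ge\delta$ on $[t_-,t_+]$. We use the setting of Section 3. We will construct an element $R$ as in Lemma \ref{qd}, and then show that its ideal is zero.

For each index take a polar decomposition $\alpha(CC^*)=Uh$, and put
$$X=\pi(C)^*W,\qquad Y=\pi(C)^*VU,\qquad Q=XX^*,\qquad P=YY^*.$$
Then $X$ and $Y$ are contractions with $Y^*X=X^*Y=h$, and $P,Q\in\mathcal C$ by \eqref{central}. For $f\in C[0,1]$ with $f(0)=0$, define elements of $\mathcal M$ by
$$L(f)=Xf(h)X^*,\qquad M(f)=Xf(h)Y^*.$$
Both maps are linear and contractive. Writing $t$ for the identity function, and using $h^2=X^*PX$, we have
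\begin{equation}\label{LM}
L(t^{2j})=(QP)^jQ,\qquad M(t^{2j-1})=(QP)^j,\qquad M(f)M(g)=M(tfg)
\end{equation}
for $j\ge1$. Each such $f$ is a uniform limit on $[0,1]$ of combinations of the $t^{2j}$, and also of the $t^{2j-1}$. Hence $L(f),M(f)\in\mathcal C$.

Put $a=C^*C$ and $D=(\lambda-d)^{-1}1-\pi\bigl(a(\lambda-da)^{-1}\bigr)$. The first part of \eqref{avg} shows that $D\pi(A)=0$ in $\mathcal M$. Since $m(CC^*)=Ca(\lambda-da)^{-1}C^*$, we have
$$U^*\alpha(m(CC^*))=(\lambda-d)^{-1}h-Y^*DX.$$
So Lemma \ref{test2}, with $x=CC^*$, gives $\Delta(h)\le s^2\re(Y^*DX)$. Let $f$ be real valued and vanish off $[t_-,t_+]$. Multiply the last inequality on the left by $Xf(h)$ and on the right by its adjoint. This yields
$$\delta L(f^2)\le L(f^2\Delta)\le s^2\re\bigl(M(f)DL(f)\bigr).$$
For $b\in A$ we have $DL(f)\pi(b)=D\pi(b)L(f)=0$. Therefore $\pi(b)^*L(f^2)\pi(b)=0$, that is, $\lim_{\mathcal U}\|\pi(b)^*Xf(h)\|=0$. It follows that $M(f)\in\mathcal N$.

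Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,t_-]$ and to $1$ on $[t_+,1]$. Put $R=M(\chi/t)$. By \eqref{LM} and the last paragraph,
$$R^2-R=M\bigl((\chi^2-\chi)/t\bigr)\in\mathcal N.$$
By Lemma \ref{qd} it suffices to show that the ideal $J=\{b:\pi(b)R=0\}$ is zero. Suppose that it is not.

By \eqref{avg}, for each $\theta$ the map $b\mapsto(C_\theta bC_\theta^*)_i$ is a $*$-homomorphism from $A$ into $\prod_{\mathcal U}M_{n_i+1}(A)$. Consider the contractions
$$\Psi_\theta:J\to\prod\nolimits_{\mathcal U}M_{n_i+1}(B_i),\qquad\Psi_\theta(b)=\bigl(\alpha(C_\theta bC_\theta^*)\bigr)_i.$$
They depend norm continuously on $\theta$. Each $b$ eventually lies in $E$, where $\|\alpha(b)\|\ge\|b\|/\lambda$. So $\|\Psi_1\|\ge1/\lambda>t_+$.

On the other hand, let $b\in\Ball(J)$. Then
$$\|\Psi_0(b)\|^2=\lim_{\mathcal U}\|Y^*\pi(b)X\|^2=\|P^{1/2}\pi(b)Q^{1/2}\|^2.$$
Since $P,Q\in\mathcal C$, this is the spectral radius of $\pi(b^*b)QP$. By \eqref{LM} and the equation $\pi(b)R=0$,
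$$\|\pi(b)(QP)^j\|=\bigl\|\pi(b)M\bigl((1-\chi)t^{2j-1}\bigr)\bigr\|\le t_+^{2j-1}.$$
Hence that spectral radius is at most $t_+^2$, and $\|\Psi_0\|\le t_+$. So some $\Psi=\Psi_\theta$ has norm exactly $t_+$.

Let $b\in\Ball(J)$ again, and apply Lemma \ref{test2} to $C_\theta bC_\theta^*$ at each index with $b\in F$. Since $m$ commutes with $*$-homomorphisms, we obtain $\Psi(b)=U'h'$ with $U'$ unitary, $h'\ge0$, and
$$y(h')+s^2\re\bigl(U'^*\Psi(m(b))\bigr)\le\lambda1.$$
Choose a state $\rho$ with $\rho(h')=\|h'\|$, so that $\rho(y(h'))=y(\|h'\|)$. The functional $\omega=\rho(U'^*\Psi(\cdot))$ on $J$ satisfies $\|\omega\|\le t_+$ and $\omega(b)=\|\Psi(b)\|$. Put $b'=m(b)-b/(\lambda-d)\in J$. Applying $\rho$ to the last inequality gives
$$\Delta(\|\Psi(b)\|)\le s^2|\omega(b')|.$$
There is a constant $K>0$ with $|m(t)-t/(\lambda-d)|\le K(1-t)$ on $[0,1]$. By functional calculus, $b+zb'/K\in\Ball(J)$ for every scalar $z$ of modulus $1$. Hence $|\omega(b')|\le K(t_+-\|\Psi(b)\|)$. Now let $b$ vary so that $\|\Psi(b)\|\to t_+$. We get $\Delta(t_+)\le0$, a contradiction.
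\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The only nonzero quotient of $A$ is $A$ itself, so the last two cases follow from Theorems \ref{nonunital} and \ref{unital}. A separable, simple, nuclear, quasidiagonal $C^*$-algebra is a strong NF algebra \cite{BK2}. Hence each of its finite subsets lies arbitrarily close to a completely isometric copy of a finite dimensional $C^*$-algebra \cite{BK1}, and its constant is $1$ (see \cite[Section 1]{JOR}). The nonseparable case follows, since each finite subset of $A$ lies in a separable simple nuclear subalgebra (see \cite[II.8.5 and II.9.6]{Bl}), and quasidiagonality passes to subalgebras.
\end{proof}

\medskip

{\bf Closing remark.} Theorems \ref{unital} and \ref{nonunital} place the constant of every nuclear, nonquasidiagonal $C^*$-algebra in $[\kappa,\phi]$, and both endpoints are attained. They do not give the value for every nonsimple algebra. For the Toeplitz algebra $\mathcal T$, for example, we obtain $\OL(\mathcal T\otimes\mathbb K)=\kappa$. However $\mathcal T$ has a commutative quotient, so for $\mathcal T$ itself we only obtain $\sqrt\phi\le\OL(\mathcal T)\le\phi$, the lower bound being that of \cite{JOR}. Nor do we compute the constants of the quasidiagonal examples in \cite{E1}.

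\end{document}
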